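# All-Order Parametric Level Statistics in the Orthogonal-Unitary and Symplectic-Unitary Crossovers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The levels of a chaotic system are followed as a function of a field that breaks time-reversal symmetry and enters the Hamiltonian linearly. In both the orthogonal-unitary and the symplectic-unitary crossover, the fields at which levels cross the Fermi energy are shown to form a Pfaffian point process. Its kernel is obtained exactly, at finite matrix size and in the bulk limit. This extends the known two-point correlator in the field direction to all orders, along a family of curves that connects any two points of the energy-field plane. The distribution of the shift of an individual level between two fields follows from a Fredholm Pfaffian.

---

The local level statistics of a chaotic system or a weakly disordered grain depend only on its symmetry [1]. The supermatrix $\sigma$-model [2] reproduces the three Wigner-Dyson classes, as well as the universal response of the levels to an external parameter [3]. A weak magnetic field both moves the levels and changes the class.

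At a fixed field this crossover is solved to all orders: Pandey and Mehta wrote every correlation function as a Pfaffian [4]. For two different fields, Taniguchi, Hashimoto, Simons and Altshuler [5] expressed the two-point correlator of the density of states as a triple integral. They also extracted the distribution of level velocities.

Forrester, Nagao and Honner later found all correlation functions at several parameter values [6]. Their parameter is the time of Dyson's Brownian motion, which adds an independent matrix at every step. The levels are then nowhere differentiable, unlike levels in a magnetic field. Smolyarenko and Simons followed individual levels under a fixed perturbation, but only in the unitary class [7]. Eigenvector, velocity and counting statistics have also been studied in the crossover [8]. For a perturbation linear in the field, we know of no exact crossover result that relates different fields beyond the two-point level.

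In this Letter we solve that problem to all orders along a family of curves in the energy-field plane. We study the fields at which a level passes through the Fermi energy. In a grain coupled weakly to a reservoir, these are the fields at which the charge jumps. We vary only the parameter that breaks time reversal, so $x_o=0$ in the notation of Ref. [5].

Consider the $N\times N$ Hamiltonian, with $N=2n$,

$$
H(a)=H_0+a\Sigma,\qquad H_0=\begin{pmatrix}h&B\\ B^\dagger&h^T\end{pmatrix},\qquad \Sigma=\begin{pmatrix}1_n&0\\0&-1_n\end{pmatrix},\tag{1}
$$

where $H_0$ has the weight $\exp(-\frac14{\rm tr}H_0^2)$. For $B^T=B$ it belongs to the Gaussian orthogonal ensemble, written in a basis that diagonalizes the time-reversal-odd matrix $\Sigma$. For $B^T=-B$ it belongs to the symplectic ensemble, and $\Sigma$ is a Zeeman coupling. We label these cases by $\delta=1$ and $\delta=0$.

The Fermi energy $\mu$, the mean level spacing $\Delta$ and the dimensionless field $x$ are

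$$
\mu=2\sqrt N\cos\theta_0,\qquad \Delta=\frac{\pi}{\sqrt N\sin\theta_0},\qquad x=\frac{a\sin\theta_0}{\pi},\qquad 0<\theta_0<\frac\pi2 .\tag{2}
$$

As in Ref. [5], $x$ is scaled so that the velocity has unit variance in the unitary limit. Let $\lambda_j\in\mathbb R$ be the values of $a$ at which a level crosses $\mu$ upward. The spectrum is even in $a$, so the downward crossings lie at $-\lambda_j$. Our aim is to find all correlation functions $\rho_m$ of the $\lambda_j$.

To relate this model to Ref. [5], collect the energies $\varepsilon$ (in units of $\Delta$) and the fields of several Green functions in diagonal matrices $\hat\varepsilon$ and $\hat x$. On the saddle-point manifold the averaged Green function is ${\cal G}=N^{-1/2}(\cos\theta_0-i\sin\theta_0\,Q)$. The field enters through ${\rm STr}\ln(1-{\cal G}\hat a\tau_3\Sigma)$. Since ${\rm tr}\,\Sigma=0$ and ${\rm tr}\,\Sigma^2=N$, only the second order in $\hat a$ survives. In the conventions of Refs. [2,5] this gives

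$$
F[Q]=\frac{i\pi}{2}{\rm STr}\,Q(\hat\varepsilon-c\hat x^2)-\frac{\pi^2}{8}{\rm STr}[Q,\hat x\tau_3]^2,\qquad c=\pi\cot\theta_0 .\tag{3}
$$

This is the universal action of Ref. [5] with shifted energies. A fixed Fermi energy in model (1) therefore probes the universal spectrum along the parabola $\varepsilon=\varepsilon_0-cx^2$. Negative $c$ follows from $H\to-H$, and $c=0$ by continuity. Equation (3) is the usual saddle-point reduction, and we use it only for this translation. The following result for model (1) is derived without it.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\Theta$ be the step function. For every even $n$ the upward crossings form a Pfaffian process,

$$
\rho_m(a_1,\dots,a_m)={\rm Pf}\begin{pmatrix}D(a_i,a_j)&S(a_i,a_j)\\-S(a_j,a_i)&I(a_i,a_j)\end{pmatrix}_{i,j=1}^m .\tag{4}
$$

As $n\to\infty$ at fixed $\theta_0$, the $\rho_m$ converge to Eq. (4) with

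$$
D(a,b)=\{\varphi_a,\varphi_b\},\qquad S(a,b)=\{\varphi_a,\chi_b\},\qquad I(a,b)=\{\chi_a,\chi_b\}-g_\infty(a,b),\tag{5}
$$

$$
\{\alpha,\alpha'\}=\frac1\pi\int_0^{\theta_0}\frac{d\theta}{\sin\theta}\,{\rm Im}\left[\alpha(e^{-i\theta})\,\alpha'(e^{i\theta})\right].\tag{6}
$$

Put $e_a(z)=z\,e^{a^2z^2/2}\,\Phi(az+a/z)$. For the orthogonal-unitary crossover,

$$
\begin{aligned}
\varphi_a&=(1-z^{-2})\,e^{-a^2/2z^2},\\
\chi_a&=-a\,e_a(z)-a\,[\Theta(a)-\Phi(2a)]\,e^{a^2-a^2/2z^2},\\
g_\infty&=ab\,e^{(a^2+b^2)/2}\,\Theta(a+b)\left[\Phi(b-a)-\tfrac12+\tfrac12\Theta(a)-\tfrac12\Theta(b)\right].
\end{aligned}\tag{7}
$$

For the symplectic-unitary crossover,

$$
\varphi_a=e^{-a^2/2z^2},\qquad \chi_a=(\partial_a-a)\,e_a(z),\qquad g_\infty=\frac{(b-a)\,e^{ab}}{\sqrt{2\pi}}\,\Theta(a+b).\tag{8}
$$

Equations (4)–(8) are our main result. They determine the joint law of the changes in the number ${\cal N}(a)$ of levels below $\mu$, at any number of fields $a_k>0$. Each $\lambda_j$ with $|\lambda_j|<a$ lowers ${\cal N}(a)-{\cal N}(0)$ by ${\rm sgn}\,\lambda_j$. The generating function is therefore the Fredholm Pfaffian

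$$
\Big\langle e^{i\sum_kt_k[{\cal N}(0)-{\cal N}(a_k)]}\Big\rangle=\sum_{m\ge0}\frac1{m!}\int\rho_m\prod_{i=1}^m\zeta(\lambda_i)\,d\lambda_i,\tag{9}
$$

where $1+\zeta(\lambda)=\exp[i\,{\rm sgn}\lambda\sum_kt_k\Theta(a_k-|\lambda|)]$.

This resolves the correlator $k$ of Ref. [5] by level number. Define

$$
k_r(\omega)=\sum_i\big\langle\delta(\varepsilon-\varepsilon_i(x_1))\,\delta(\varepsilon+\omega-\varepsilon_{i+r}(x_2))\big\rangle,\qquad \sum_rk_r=1+k .
$$

Let ${\cal N}_1$ and ${\cal N}_2$ be the counting functions at $(\varepsilon,x_1)$ and $(\varepsilon+\omega,x_2)$. The positive part of ${\cal N}_2-{\cal N}_1-r$ counts the labels $i$ with $\varepsilon_i(x_1)>\varepsilon$ and $\varepsilon_{i+r}(x_2)<\varepsilon+\omega$. Its average thus has second derivative $k_r(\omega)$. Taking a second difference in $r$ (compare Ref. [7]) gives

$$
\sum_re^{irt}k_r(\omega)=-\frac{1}{4\sin^2(t/2)}\,\partial_\omega^2\big\langle e^{it({\cal N}_2-{\cal N}_1)}\big\rangle .\tag{10}
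$$

Any two points with $x_1^2\ne x_2^2$ lie on one of our parabolas. The average in Eq. (10) is therefore given by Eq. (9), with

$$
\cot\theta_0=-\frac{\omega}{\pi(x_2^2-x_1^2)},\qquad a_i=\frac{\pi|x_i|}{\sin\theta_0}.
$$

If the cotangent is negative, one uses $k_r(\omega)=k_{-r}(-\omega)$. The correlator of Ref. [5] at $x_o=0$ is the single value $t=0$ of Eq. (10). The coefficient $k_0$ is the distribution of the shift of one level, and $-\frac12\partial_{x_1}\partial_{x_2}\int\omega^2k_0\,d\omega$ is its velocity autocorrelation function.

We now derive Eqs. (4)–(8) in four steps. The first is the joint law of the crossings. They are the real eigenvalues of $X=\Sigma(\mu-H_0)$, and the direction of a crossing is the sign of $\psi^\dagger\Sigma\psi$ for the eigenvector $\psi$. Related signed eigenvalues occur for the Wilson Dirac operator, and level crossings have been treated as a non-Hermitian eigenvalue problem in Josephson junctions [9].

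The matrix $iX$ lies in $\mathfrak{sp}(2n,\mathbb R)$ for $\delta=1$ and in $\mathfrak{so}^*(2n)$ for $\delta=0$. The eigenvalues of $X$ come in pairs $\pm\sqrt{u_j}$, with $\sum u_j={\rm tr}(\mu-h)^2-{\rm tr}BB^\dagger$. Let $y_k$ be the eigenvalues of $\mu-h$. Up to a constant independent of $\mu$, the Gaussian weight is then

$$
e^{\sum_ju_j/2}\prod_k\tilde w(y_k),\qquad \tilde w(y)=e^{-y^2/2}w(y),\qquad w(y)=\phi(y-\mu).
$$

Suppose first that all $u_j=\lambda_j^2$ are positive, and write $V(y)=\prod_{i<j}(y_j-y_i)$. By Weyl's integration formula, the flat measure is proportional to $|V(u)\prod\lambda_j^\delta|\,d\lambda$ times the Liouville measure on the orbit of ${\rm diag}(\lambda,-\lambda)$. The theorem of Duflo, Heckman and Vergne [10] gives the integral of a symmetric function $f(y)$ over this orbit as

$$
C\,{\rm sgn}V(\lambda)\int_{t_\alpha>0}\prod_\alpha dt_\alpha\;(Vf)\Big(\lambda+\sum_\alpha t_\alpha\,{\rm sgn}(\alpha\cdot\lambda)\,\alpha\Big).\tag{11}
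$$

Here $C$ depends only on the algebra. The $\alpha$ run over the noncompact roots ${\bf e}_i+{\bf e}_j$, with $i\le j$ for $\delta=1$ and $i<j$ for $\delta=0$.

Represent $\tilde w(y)=\int\frac{d\xi}{2\pi i}\,\hat w(\xi)e^{-\xi y}$ along a vertical line, where

$$
\hat w(\xi)=m_0\,e^{\mu\xi/2+\xi^2/4},\qquad m_0=2^{-1/2}e^{-\mu^2/4}.
$$

Multiplying $\prod\tilde w(y_k)$ by $V(y)$ inserts $2^{-n(n-1)/2}V(\xi)$. On the lines ${\rm Re}\,\xi_j=\lambda_j$, each $t_\alpha$ integral gives ${\rm sgn}(\alpha\cdot\lambda)/(\alpha\cdot\xi)$. These signs remove the modulus in Weyl's factor. What remains is $\prod_j\xi_j^{-\delta}$ times Schur's Pfaffian,

$$
\prod_{i<j}\frac{\xi_j-\xi_i}{\xi_j+\xi_i}={\rm Pf}\,\frac{\xi_j-\xi_i}{\xi_j+\xi_i}.
$$

The density of the unordered $\lambda_j$ is therefore $Z_n^{-1}V(u)\,{\rm Pf}[g(\lambda_i,\lambda_j)]$, bordered by $g_*(\lambda_i)$ for odd $n$, where

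$$
\begin{aligned}
g(a,b)&=(ab)^\delta e^{(a^2+b^2)/2}\int_{a+i\mathbb R}\frac{d\xi}{2\pi i}\int_{b+i\mathbb R}\frac{d\eta}{2\pi i}\;\frac{\eta-\xi}{\eta+\xi}\,\frac{\hat w(\xi)\hat w(\eta)}{(\xi\eta)^\delta}\,e^{-\xi a-\eta b},\\
g_*(a)&=a^\delta e^{a^2/2}\int_{a+i\mathbb R}\frac{d\xi}{2\pi i}\,\frac{\hat w(\xi)}{\xi^\delta}\,e^{-\xi a}.
\end{aligned}\tag{12}
$$

The constant $Z_n$ is fixed by letting $\mu\to\infty$. The $\lambda_j$ then become the eigenvalues of $\mu-h$, with density $V(\lambda)^2\prod w(\lambda_j)/\prod_{j<n}j!$. The denominators $\xi_i+\xi_j\simeq2\mu$ and $\xi_j\simeq\mu$ cancel the factors $\lambda_i+\lambda_j$ and $\lambda_j$, so that $V(u)\,{\rm Pf}\,g\to2^{n(n-1)/2}V(\lambda)^2\prod w(\lambda_j)$. Hence

$$
Z_n=\prod_{j<n}\kappa_j,\qquad \kappa_j=2^jj!.
$$

The remaining $u_j$ can be removed one at a time, as in the real Ginibre ensemble [11]. A negative value $u=-r^2$ occurs only for $\delta=1$. In the real basis $\Sigma=iJ$, and such a value corresponds to a real unit vector ${\bf v}$ with $(\mu-H_0){\bf v}=rJ{\bf v}$, $r>0$. Three factors enter:

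- The vectors $\pm{\bf v}$ fill a volume $\pi^n/(n-1)!$.
- The Gaussian density of the constraint is $m_0(2\pi)^{-n}e^{-r^2/2}$.
- The Jacobian is $2r\prod_j|u_j+r^2|$, taken over the other $u_j$.

The other $u_j$, with their directions, belong to the block of $H_0$ orthogonal to ${\bf v}$ and $J{\bf v}$. This block is an independent member of the ensemble with $n-1$ in place of $n$. The weight of the negative value is thus

$$
\frac{g_*(r)}{\kappa_{n-1}}\prod_j|u_j+r^2|,\qquad g_*(r)\equiv m_0\,r\,e^{-r^2/2}.
$$

We reserve the argument $r$ for these points.

For a complex pair $u,\bar u$, an eigenvector and its time reverse span a plane $P$ on which the form $\Sigma$ vanishes. The $4(n-2)$ real matrix elements joining $P$ to the complement of $P+\Sigma P$ must be zero. In both classes, the volume of the set of planes times the density of this constraint is proportional to $(2\pi)^{-2n}|S^{2n-1}||S^{2n-3}|$. The weight is therefore $\prod_j|u-u_j|^2/\kappa_{n-1}\kappa_{n-2}$ times a function of $u$ that does not depend on $n$. We shall not need this function.

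All sectors now have the common form $Z_n^{-1}V(u)\,{\rm Pf}\,G$. The antisymmetric weight $G$ consists of

$$
G(a,b)=g(a,b),\qquad G(r,a)=g_*(r)g_*(a),\qquad G(r,r')=g_*(r)g_*(r')\,{\rm sgn}(r-r'),
$$

together with a term that pairs $u$ with $\bar u$. Indeed, subtracting consecutive $r$ rows and columns reduces the real part of ${\rm Pf}\,G$ to $\prod g_*(r)$ times the plain or bordered Pfaffian of $g$.

The second step is to find the kernel. For polynomials in $u$, let $(p|q)=\iint p\,G\,q$ and $\beta(p)=\int g_*\,p$, where the latter integral runs over both $a$ and $r$. De Bruijn's formula shows that the process is Pfaffian, with a kernel built from the inverse of the form $(p|q)$ [11,12].

To invert this form, let $\kappa_jp_j(v)=\langle\prod_{i=1}^j(v-u_i)\rangle$ in the ensemble of size $2j$. De Bruijn's formula also gives

$$
Z_j={\rm Pf}(*,0,\dots,j-1),\qquad Z_{j+1}\,p_j(v)={\rm Pf}(*,0,\dots,j,v).
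$$

The entries are $(i,k)=(u^i|u^k)$, $(*,k)=\beta(u^k)$, $(k,v)=v^k$ and $(*,v)=0$. The index $*$ is kept only when it is needed to make the order even. These are partial-skew-orthogonal polynomials [13]. A Pfaffian with a repeated index vanishes, and so

$$
\beta(p_j)=\beta_j\equiv\tfrac12[1+(-1)^j],\qquad (p_i|p_j)=\beta_i(1-\beta_j)\quad(i<j).
$$

The pairs $p_{2k},\ p_{2k+1}-p_{2k-1}$ are therefore skew-orthonormal. For even $n$, define

$$
[F,F']=\sum_{j=0}^{n-2}(F_jF'_{j+1}-F_{j+1}F'_j),\qquad L_j(a)=\int G(a,\cdot)\,p_j .
$$

Then Eq. (4) holds exactly, with

$$
D=[p(a^2),p(b^2)],\qquad S=[p(a^2),L(b)],\qquad I=[L(a),L(b)]-g(a,b).\tag{13}
$$

Two changes leave every $\rho_m$ invariant. We may add to $L_j(a)$ a $j$-independent multiple of $p_j(a^2)$. We may also multiply $p$, $L$ and $g$ by $e^{-\mu^2/4}$, $e^{\mu^2/4}$ and $e^{\mu^2/2}$, respectively.

The third step is to evaluate $p_j$ and $L_j$. Write $\det(\mu-H)$ as a Grassmann integral and decouple the quartic terms. This gives

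$$
\kappa_jp_j(u)=\big\langle[u-(\mu+iY)^2-(1-\delta)Y']^j\big\rangle,
$$

where $Y$ is standard normal and $Y'$ is an independent exponential variable of mean 2. Thus $p_j=q_j+\delta\,q_{j-1}$, where

$$
\sum_jq_j(u)\,t^j=\frac{1}{(1+t)\sqrt{1-t}}\exp\left[\frac{tu}{2}-\frac{t\mu^2}{2(1-t)}\right].\tag{14}
$$

In particular, $\int w(b)\,q_j(b^2)\,db=\beta_j$. Put $\gamma=w(0)$, and define

$$
\begin{aligned}
\Gamma(a,b)&=\gamma\,e^{-(a-b)^2/2}\int ds\,w(s)\,[\Theta(s-a-b)-\Theta(-a-b)],\\
{\cal A}_j(a)&=\gamma\int ds\,w(s)\int_{-a}^{s-a}db\;e^{ab}q_j(b^2).
\end{aligned}
$$

The function $\Gamma$ is the double contour integral of $2\hat w(\xi)\hat w(\eta)e^{-\xi a-\eta b}/(\xi+\eta)$ along the lines in Eq. (12).

For $\delta=0$ we have $g_*=w$ and $g=(b-a)e^{(a^2+b^2)/2}\Gamma$. Differentiating ${\cal A}_j$ and using $\gamma\,w(a+b)e^{ab}=w(a)w(b)$, we obtain

$$
L_j=\beta_jg_*(a)+(\partial_a-a){\cal A}_j-\gamma e^{-a^2}q_j(a^2).\tag{15}
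$$

The last term is a multiple of $p_j(a^2)$ and is dropped.

For $\delta=1$, write $g=ab\,e^{(a^2+b^2)/2}\tilde g$ and $g_*(a)=a\,e^{a^2/2}\tilde g_*(a)$. Equation (12) gives

$$
-\partial_b\tilde g=\tilde g_*(a)\,\tilde w(b)-\Gamma(a,b).\tag{16}
$$

The pole at $\eta=0$ makes $\tilde g$ jump by $-m_0\tilde g_*(a)$ at $b=0$. The pole at $\eta=-\xi$ makes it jump by $e^{-\mu^2/2}[\Theta(a)-\Phi(2a)]$ at $b=-a$.

By Eq. (14), $b\,e^{b^2/2}p_j(b^2)=\partial_b[e^{b^2/2}q_j(b^2)]$, so we can integrate by parts. The jump at $b=0$ contributes $m_0g_*(a)q_j(0)$. This cancels the contribution $-g_*(a)\int_0^\infty g_*(r)\,p_j(-r^2)\,dr$ of negative $u$. Hence

$$
L_j=\beta_jg_*(a)-a{\cal A}_j-e^{-\mu^2/2}a\,e^{a^2}[\Theta(a)-\Phi(2a)]\,q_j(a^2).\tag{17}
$$

The last step is the limit $n\to\infty$. In terms of the Hermite polynomials ${\rm He}_m$, set

$$
f_m=\frac{e^{-\mu^2/4}\,{\rm He}_m(\mu)}{2^{m/2}\,(m/2)!},\qquad s_m=f_m+f_{m-2}+\cdots,
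$$

with both sequences zero for $m<0$. We say that a sequence $F_j=(-1)^j\sum_k\alpha_ks_{2j+k}$ has the symbol $\alpha(z)=\sum_k\alpha_kz^k$. By Eq. (14), $e^{-\mu^2/4}q_j(a^2)$ has the symbol $e^{-a^2/2z^2}$, and $e^{-\mu^2/4}p_j(a^2)$ has the symbol $\varphi_a$.

Next split the inner integral in ${\cal A}_j$ at $b=0$. After multiplication by $e^{\mu^2/4}$, the part $-a<b<0$ has the symbol

$$
z\,e^{a^2z^2/2}\,[\Phi(az+a/z)-\Phi(az)].
$$

Call the other part ${\cal A}^0_j$, and put $A_j={\cal A}^0_j+{\cal A}^0_{j-1}$. The polynomials $P_j=q_j+q_{j-1}$ obey $\partial_bP_j(b^2)=bP_{j-1}(b^2)$ and $\int w(b)P_j(b^2)\,db=1$. Integrating $\partial_b(e^{ab}P_j)$ then gives

$$
aA_j+\partial_aA_{j-1}=\delta_{j0}\,w(a)-\gamma P_j(0).
$$

This recursion fixes the Taylor coefficients of the entire functions $A_j$:

$$
e^{\mu^2/4}A_j=(-1)^j\sum_{k\ge0}\frac{(a/\sqrt2)^k}{2\,(k/2)!}\,f_{2j+1+k}.\tag{18}
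$$

Summing over $j$ with alternating signs replaces $f_{2j+1+k}$ by $s_{2j+1+k}-s_{k-1}$. The first term has the symbol $z\,e^{a^2z^2/2}\Phi(az)$. Thus $e^{\mu^2/4}{\cal A}_j$ has the symbol $e_a(z)$, up to a remainder proportional to $(-1)^j$. By Eqs. (15) and (17), $e^{\mu^2/4}(L_j-\beta_jg_*)$ has the symbol $\chi_a$, up to a remainder of the same kind.

We claim that $[F,F']\to\{\alpha,\alpha'\}$ for sequences with these symbols. Their coefficients decay faster than any power, so it suffices to show that

$$
C(k,l)\equiv\sum_{j=0}^{n-2}\big(s_{2j+k}s_{2j+2+l}-s_{2j+2+k}s_{2j+l}\big)\;\longrightarrow\;\frac1\pi\int_0^{\theta_0}\frac{\sin(k-l)\theta}{\sin\theta}\,d\theta,\tag{19}
$$

with a bound that is polynomial in $k,l$ and uniform in $n$.

Let $\psi_m$ be the orthonormal Hermite functions, $\Psi_m(y)=\int_y^\infty\psi_m$, and $r_m^2=(\frac{m-1}2)!/(\frac m2)!\simeq\sqrt{2/m}$. Then $f_m=2^{1/4}r_m\psi_m(\mu)$. Integrating $2\psi_m'=\sqrt m\,\psi_{m-1}-\sqrt{m+1}\,\psi_{m+1}$ gives

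$$
s_m=2^{-1/4}\,\Psi_{m+1}(\mu)/r_{m+1},
$$

up to an exponentially small term for odd $m$. We use three standard facts [14]:

(a) For $\mu=2\sqrt{m+1/2}\,\cos\theta$, with $\theta$ away from $0$ and $\pi$, one has $\psi_m=(\pi\sqrt m\sin\theta)^{-1/2}[\cos\Omega_m+O(1/m)]$, where $\partial_m\Omega_m=\theta$. For $m<\mu^2/8$, $\psi_m(\mu)$ is exponentially small.

(b) The semicircle law holds: $\sum_{m<M}\psi_m(\mu)^2=(4M-\mu^2)_+^{1/2}/2\pi+o(\sqrt M)$.

(c) $\Psi_m(y)=O(m^{-1/4})$ uniformly in $y$, and $\Psi_m\simeq2^{-1/4}r_m$ in the bulk.

By (c), the $s_m$ are uniformly bounded and $s_{N+k}\to2^{-1/2}$. By (a) and (b), the terms with $m<(1+\epsilon)\mu^2/4$ contribute $O(\sqrt\epsilon)$ to $\sum f_m^2$. In the remaining range the phase $\Omega_{2j+k}+\Omega_{2j+l}$ advances by $4\theta$ per step. This stays away from $0$ and $2\pi$, so the oscillating part of a product sums to zero in the limit. Using $dm/m=2\tan\theta\,d\theta$, we find

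$$
\sum_{j<n}f_{2j+k}f_{2j+l}\;\longrightarrow\;\frac1\pi\int_0^{\theta_0}\frac{\cos(k-l)\theta}{\cos\theta}\,d\theta .\tag{20}
$$

Summation by parts gives

$$
C(k,l+2)-C(k,l)=-\sum_{j=0}^{n-2}(f_{2j+k}+f_{2j+2+k})f_{2j+2+l}+s_{N-4+k}f_{N+l}-s_{k-2}f_{l+2}.
$$

The right side is $O(1+|k|+|l|)$, which gives the required bound. By Eq. (20) it tends to $-\frac2\pi\int_0^{\theta_0}\cos[(k-l-1)\theta]\,d\theta$, in agreement with Eq. (19).

Since $C$ is antisymmetric, only $C(0,1)$ remains to be checked. We have

$$
C(0,1)=-\sum_{j=0}^{n-2}f_{2j+2}f_{2j+3}-\int_\mu^\infty dy\sum_{m<N}\psi_m(y)\,\psi_m(-\mu)+o(1).
$$

The first term tends to $-\theta_0/\pi$. By the Christoffel-Darboux formula, the second consists of two terms of size $O(N^{1/4})\int_\mu^\infty\psi_m(y)\,dy/(y+\mu)$, with $m=N$ or $N-1$. By (c) and the second mean value theorem, they are $O(N^{-1/2})$. This proves Eq. (19).

The terms set aside do not contribute. The remainders proportional to $(-1)^j$ tend to zero because $s_{k-1}\to0$ for fixed $k$, while $[F,(-1)^j]$ telescopes and is bounded. For the terms $\beta_jg_*$, note that $[F,\beta]=-F_{n-1}\to\alpha(1)/\sqrt2$. If $\delta=0$, then $e^{\mu^2/4}g_*(a)\to0$. If $\delta=1$, then $e^{\mu^2/4}g_*(a)\to-\chi_a(1)/\sqrt2$ and $\varphi_a(1)=0$, so these terms vanish in $S$ and cancel in $I$.

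Finally, we have the limits

$$
e^{\mu^2/2}\Gamma\to\phi(a-b)\,\Theta(a+b),\qquad e^{\mu^2/4}\tilde g_*\to\Theta(a)/\sqrt2,\qquad e^{\mu^2/4}\tilde w\to0 .
$$

They give $e^{\mu^2/2}g\to g_\infty$ directly for $\delta=0$. For $\delta=1$, integrate Eq. (16) from $b=-\infty$ and add the two jumps. All the convergence is bounded on compact sets, so by Hadamard's inequality the series (9) converges as well. This completes the derivation.

We now compare the result with known cases. The first is $\theta_0\to0$ at fixed $\bar x=a\sin\theta_0/\pi$, where the parabola becomes a line of constant field. Put $\theta=\theta_0y$ and use the energy difference $\omega$ as coordinate. Equations (5) and (7) give

$$
\rho_2=1-\frac{\sin^2\pi\omega}{\pi^2\omega^2}+\int_0^1dy\;y\,e^{2\pi^2\bar x^2y^2}\sin\pi\omega y\int_1^\infty\frac{dy}{y}\,e^{-2\pi^2\bar x^2y^2}\sin\pi\omega y,
$$

which is the Pandey-Mehta formula [4].

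Next consider two different fields $0<a<b$ in the orthogonal-unitary crossover. The correlator of $\partial_a{\cal N}$ involves only the odd part $\chi_a-\chi_{-a}=-az\,e^{a^2z^2/2}$. Put $W=(b^2z^2+a^2z^{-2})/2$ and $z_0=e^{i\theta_0}$. The odd part of $g_\infty$ equals

$$
\frac{ab}\pi\,{\rm Im}\int_1^{i\infty}\frac{2e^W\,dz}{z^2-1},
$$

with the path leaving $z=1$ along the unit circle. To verify this, divide by $ab\,e^{(a^2+b^2)/2}$ and differentiate in $b$: both sides give $\phi(b-a)+\phi(b+a)$, and they agree as $b\to\infty$. Hence

$$
\langle\partial_a{\cal N}\,\partial_b{\cal N}\rangle_c=-\frac{4ab}{\pi^2}\left[\frac{\sin^2\pi\omega}{(b^2-a^2)^2}+{\rm Im}\!\int_0^{\theta_0}\!e^{-W}\sin\theta\,d\theta\;\;{\rm Im}\!\int_{z_0}^{i\infty}\frac{2e^W dz}{z^2-1}\right],\tag{21}
$$

where $\pi\omega=-\frac12(b^2-a^2)\sin2\theta_0$. Along the parabolas, the two-point function thus requires only single integrals. At large separation the end points at $z_0$ give the smooth part

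$$
-\frac{2ab}{\pi^2}\left[(b^2-a^2)^{-2}+{\rm Re}\,(b^2z_0^2-a^2z_0^{-2})^{-2}\right].
$$

This is $\partial_a\partial_b$ of $-\frac1{2\pi^2}{\rm Re}\ln[(-i\omega+\pi x_u^2)(-i\omega+4\pi\bar x^2)]$, with $x_u=x_2-x_1$ and $\bar x=(x_1+x_2)/2$. It reproduces the diffuson and Cooperon asymptotics of Ref. [5].

The velocity distribution follows from $\rho_1=S(a,a)$. The parabola has slope $-q$, where $q=2a\cos\theta_0$, so $\pi\rho_1/\sin\theta_0=\langle(v+q)_+\rangle$. Define

$$
A=\int_0^1e^{2\pi^2\bar x^2(y^2-1)}dy,\qquad R^2=q^2+4\pi^2\bar x^2 .
$$

For $a>0$, one integration by parts in $S(a,a)$ gives

$$
\langle(v+q)_+\rangle=q\,\Phi(q)+\begin{cases}(1-A)\,\phi(q)+A\,e^{2\pi^2\bar x^2}R\,\Phi(-R),&\delta=1,\\[2pt](1+A)\,\phi(q),&\delta=0.\end{cases}\tag{22}
$$

The second derivative in $q$ at fixed $\bar x$ is the velocity distribution. For $\delta=1$ it is

$$
\phi(v)\left[1-A+2\pi^2\bar x^2A\int_1^\infty dt\,\sqrt t\;e^{(v^2/2+2\pi^2\bar x^2)(1-t)}\right],
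$$

exactly the distribution found in Ref. [5] by the supermatrix method. For $\delta=0$ it is $\phi(v)(1-A+Av^2)$, a mixture of Gaussian and Maxwell laws. Its variance $1+2A$ tends to 3 at zero field, where the Kramers doublets split linearly (compare Ref. [15]).

In conclusion, the Fermi-level crossings in both time-reversal crossovers form Pfaffian processes with explicit kernels. The Pandey-Mehta solution at constant field is one limiting member of this family. The parametric correlator of Ref. [5] in the field direction is extended to correlations of every order along the parabolas, and is resolved by level number between any two fields. The method does not cover a simultaneous change of the time-reversal-preserving parameter $x_o$, nor three or more points that do not lie on a common parabola.

---

[1] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004).

[2] K. B. Efetov, Adv. Phys. **32**, 53 (1983).

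[3] B. D. Simons and B. L. Altshuler, Phys. Rev. Lett. **70**, 4063 (1993).

[4] A. Pandey and M. L. Mehta, Commun. Math. Phys. **87**, 449 (1983); M. L. Mehta and A. Pandey, J. Phys. A **16**, 2655 and L601 (1983).

[5] N. Taniguchi, A. Hashimoto, B. D. Simons and B. L. Altshuler, cond-mat/9404026.

[6] P. J. Forrester, T. Nagao and G. Honner, Nucl. Phys. B **553**, 601 (1999); T. Nagao and P. J. Forrester, Nucl. Phys. B **563**, 547 (1999).

[7] I. E. Smolyarenko and B. D. Simons, cond-mat/0303475.

[8] H.-J. Sommers and S. Iida, Phys. Rev. E **49**, R2513 (1994); V. I. Fal'ko and K. B. Efetov, Phys. Rev. B **50**, 11267 (1994); S. A. van Langen, P. W. Brouwer and C. W. J. Beenakker, cond-mat/9609100; C. Campbell, arXiv:2611.29135.

[9] M. Kieburg, J. J. M. Verbaarschot and S. Zafeiropoulos, arXiv:1109.0656, and M. Kieburg, arXiv:1202.1768, solve a Gaussian pseudo-Hermitian ensemble of the unitary class, with real modes of both chiralities. For Josephson junctions see C. W. J. Beenakker *et al.*, Phys. Rev. Lett. **111**, 037001 (2013).

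[10] M. Duflo, G. Heckman and M. Vergne, Mém. Soc. Math. France **15**, 65 (1984). The theorem holds for every regular elliptic orbit and is restated in V. Baldoni and M. Vergne, arXiv:1008.5360, Sec. 2.3. Equation (11) is that statement applied to a $U(n)$-invariant test function.

[11] A. Edelman, J. Multivariate Anal. **60**, 203 (1997); P. J. Forrester and T. Nagao, Phys. Rev. Lett. **99**, 050603 (2007); A. Borodin and C. D. Sinclair, Commun. Math. Phys. **291**, 177 (2009).

[12] E. M. Rains, math/0006097.

[13] X.-K. Chang, Y. He, X.-B. Hu and S.-H. Li, arXiv:1712.06382.

[14] G. Szegő, *Orthogonal Polynomials* (AMS, 1975), Sec. 8.22; G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices* (Cambridge, 2010), Chap. 3.

[15] V. E. Kravtsov and M. R. Zirnbauer, Phys. Rev. B **46**, 4332 (1992).
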